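\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}

\keywords{chromatic symmetric function; $e$-positivity; spider; the composition method}
\subjclass[2020]{05E05, 05C15, 05A20}

\title[A short proof of $e$-positivity for spiders]{A short proof that the spiders $S(4m+2,\,2m,\,1)$ are $e$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang, Wang and Wang proved that the spiders $S(4m+2,\,2m,\,1)$ are $e$-positive by constructing five injections on compositions and showing that their images are pairwise disjoint. We give a short proof that multiplies coefficientwise inequalities instead of matching individual terms, and that needs only one injection. The same argument, with one more step, shows that the spider $S(4m,\,2m,\,1)$ is $e$-positive if and only if $m\not\equiv 1\pmod 3$.
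\end{abstract}
\maketitle

\section{Introduction}

Stanley~\cite{Sta95} attached to every graph $G$ a symmetric function $X_G$ that refines its chromatic polynomial. He asked for which graphs $X_G$ is a nonnegative combination of elementary symmetric functions. Such graphs are called \emph{$e$-positive}. The best known examples are the incomparability graphs of $(3+1)$-free posets, whose $e$-positivity was conjectured by Stanley and Stembridge~\cite{SS93} and proved by Hikita~\cite{Hik24}.

For trees, most known results are negative. Dahlberg, She and van Willigenburg~\cite{DSv20} conjectured that a tree with a vertex of degree at least $4$ is never $e$-positive. Zheng~\cite{Zhe22} proved this for degree at least $6$, and Tom~\cite{Tom24} for degree at least $5$. The simplest trees of maximum degree $3$ are the \emph{spiders} $S(p,q,r)$, in which three paths with $p$, $q$ and $r$ edges are glued at one end. Their Schur positivity was classified by D.G.L.~Wang and W.Z.Y.~Wang~\cite{WW26}. Their $e$-positivity is less well understood; see D.G.L.~Wang and M.M.Y.~Wang~\cite{WW23} for necessary conditions and small cases.

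One infinite family was predicted by Aliniaeifard, van Willigenburg and Wang, see \cite[Conjecture~6.2]{Zhe22}, and established by Tang, Wang and Wang~\cite{TWW24}.

\begin{theorem}[Tang, Wang and Wang]\label{thm:main}
The spider $S(4m+2,\,2m,\,1)$ is $e$-positive for every integer $m\ge 1$.
\end{theorem}

The proof in \cite{TWW24} is the only earlier one that we know. It follows the composition method of Wang and Zhou~\cite{WZ25}. After two reductions, the negative terms are located through the sign of a cubic polynomial and divided into four classes. These are cancelled by five injections $\varphi_1$, $\varphi_2$, $\varphi_3$, $\varphi_{41}$ and $\varphi_{42}$, whose images must then be described and proved pairwise disjoint.

This paper gives a short proof of Theorem~\ref{thm:main}. We keep sums over compositions in factored form and bound each factor coefficientwise. The only bound that requires a construction is Lemma~\ref{lem:odd}, which is proved by a single injection. The rest is one identity and a few lines of algebra.

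Several ingredients come from \cite{TWW24}, and we prove them afresh. The removal of the terms containing $e_1$ corresponds to Lemma~3.1 there, and the sorting of compositions by three partial sums parallels Lemma~3.2 there. The idea of carrying the nearest odd part across a partial sum is that of the maps $\varphi_{41}$ and $\varphi_{42}$. We shift the rightward move by one place. As a result it needs no preliminary rearrangement, and it also does the work of $\varphi_2$ and $\varphi_3$. The role of $\varphi_1$ is taken by an inclusion of sets.

The argument also leads to a second family of $e$-positive trees, the spiders $S(4m,\,2m,\,1)$ with $m\not\equiv1\pmod 3$. The cases $m=2,3$ and the necessity of the congruence condition are in \cite[Section~3]{WW23}. We have not found the general statement in the literature.

Section~\ref{sec:preliminary} fixes notation and states the two formulas that we use without proof. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:second} treats the second family and is not needed for Theorem~\ref{thm:main}.

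\section{Preliminary}\label{sec:preliminary}

A \emph{composition} $I=i_1\dotsm i_l\vDash d$ is a word of positive integers, its \emph{parts}, with sum $|I|=d$. We write $\ell(I)=l$, and $i_{-k}$ for the $k$th part from the right. Juxtaposition denotes concatenation, both for compositions and for sets of compositions. A \emph{factor} is a block of consecutive parts. The \emph{cuts} of $I$ are the partial sums $i_1+\dots+i_k$ for $0\le k\le l$, so every factor begins and ends at a cut. We say that $I$ \emph{avoids} the integers that are not cuts of $I$. Let
\[
\cC_d=\{I\vDash d\colon \text{every part of $I$ is at least $2$}\}.
\]
We will often use the fact that \emph{no two cuts of a composition in $\cC_d$ differ by $1$}.

Let $e_k$ be the $k$th elementary symmetric function, and let $e_I=e_{i_1}\dotsm e_{i_l}$. A symmetric function is \emph{$e$-positive} if it is a nonnegative linear combination of the $e_I$. We write $f\ge g$ when $f-g$ is $e$-positive. Such inequalities may be added, and may be multiplied by $e$-positive functions.

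For a nonempty composition $I$, put
\[
t_I=(i_2-1)\dotsm(i_l-1),\qquad
u_I=(i_1-1)\,t_I,\qquad
w_I=i_1t_I=t_I+u_I.
\]
Note that $u_Ie_I$ does not depend on the order of the parts. For $d\ge1$ and $\cS\subseteq\cC_d$, define
\[
T(\cS)=\sum_{I\in\cS}t_Ie_I,\qquad
U(\cS)=\sum_{I\in\cS}u_Ie_I,\qquad
W(\cS)=T(\cS)+U(\cS).
\]
For $\cS=\cC_d$ we abbreviate these to $T_d$, $U_d$ and $W_d$, and we set $U_0=1$. If $\cS'\subseteq\cC_{d'}$, then
\begin{equation}\label{eq:concat}
T(\cS\cS')=T(\cS)U(\cS'),\quad
U(\cS\cS')=U(\cS)U(\cS'),\quad
W(\cS\cS')=W(\cS)U(\cS').
\end{equation}
We have $t_I=u_I$ if $i_1=2$, and $2t_I\le u_I$ if $i_1\ge3$. The compositions with first part $2$ contribute $e_2U_{d-2}$ to $U_d$. Hence, for $d\ge 2$,
\begin{gather}
\label{eq:TU}
0\le T(\cS)\le U(\cS)\le W(\cS),\qquad
2T(\cS)\le W(\cS)\le 2U(\cS),\\
\label{eq:2T}
2T_d\le U_d+e_2U_{d-2}.
\end{gather}

The \emph{chromatic symmetric function} of a graph $G$ is $X_G=\sum_\kappa\prod_v x_{\kappa(v)}$, where $\kappa$ ranges over the proper colorings of $G$ by positive integers and $v$ over the vertices. For the path $P_d$ on $d$ vertices, Shareshian and Wachs~\cite{SW16} gave the expansion $X_{P_d}=\sum_{I\vDash d}w_Ie_I$, which is equivalent to \cite[Proposition~5.3]{Sta95}. Since $w_I=0$ when a part other than the first equals $1$, it can be written as follows. This form was also used by Thibon and Wang~\cite{TW23}.

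\begin{lemma}[Shareshian and Wachs]\label{lem:path}
For $d\ge2$, we have $X_{P_d}=W_d+e_1U_{d-1}$.
\end{lemma}

The second formula is the case of \cite[Lemma~4.4]{Zhe22} in which one leg has length $1$.

\begin{lemma}[Zheng]\label{lem:spider}
For $a\ge b\ge2$, we have
\[
X_{S(a-1,\,b-1,\,1)}=X_{P_{a+b}}+e_1X_{P_{a+b-1}}-X_{P_a}X_{P_b}.
\]
\end{lemma}

\section{Proving the \texorpdfstring{$e$}{e}-positivity of spiders \texorpdfstring{$S(4m+2,\,2m,\,1)$}{S(4m+2,2m,1)}}\label{sec:proof}

Fix $m\ge1$, and let
\[
b=2m+1,\qquad c=b\pm1,\qquad a=b+c,\qquad G=S(a-1,\,b-1,\,1).
\]
Theorem~\ref{thm:main} concerns $c=b+1$. The three lemmas below hold for either sign, and the other sign will be used in Section~\ref{sec:second}. We begin by discarding the terms that contain $e_1$.

\begin{lemma}\label{lem:e1}
We have $X_G\ge W_{a+b}-W_aW_b$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:path} and~\ref{lem:spider}, the difference of the two sides is
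\[
e_1\bigl(W_{a+b-1}+U_{a+b-1}-W_aU_{b-1}-U_{a-1}W_b\bigr)
+e_1^2\bigl(U_{a+b-2}-U_{a-1}U_{b-1}\bigr).
\]
The second bracket is $e$-positive by \eqref{eq:concat}. For the first, note that $\cC_a\cC_{b-1}$ and $\cC_{a-1}\cC_b$ are disjoint subsets of $\cC_{a+b-1}$. So \eqref{eq:concat} and \eqref{eq:TU} give
\[
W_{a+b-1}+U_{a+b-1}-W_aU_{b-1}
\ge (W_{a-1}+U_{a-1})U_b
\ge 2U_{a-1}U_b
\ge U_{a-1}W_b.\qedhere
\]
\end{proof}

The next lemma improves the evident bound $U_{2b}\ge U_b^2$. It is the only place where the parity of $b$ is used.

\begin{lemma}\label{lem:odd}
We have $U_{2b}-U_b^2\ge e_2U_{b-2}U_b$.
\end{lemma}

\begin{proof}
The left side is the sum of $u_Ie_I$ over the compositions $I\in\cC_{2b}$ that avoid $b$. The right side is the same sum over the compositions $I=KL$ with $K,L\in\cC_b$ and $l_1=2$. So it suffices to rearrange the latter into the former injectively.

Read the parts of $I=KL$ outwards from the cut $b$, in the order
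\[
l_1,\ k_{-1},\ l_2,\ k_{-2},\ \dots,
\]
and stop at the first odd part $x$. Since $b$ is odd, both $K$ and $L$ have an odd part, so neither runs out before we stop. The parts that we have read form a factor of $I$ with $x$ at one end. Define $\varphi(I)$ by moving $x$ to the other end of this factor. With a bar marking the cut $b$, the two possibilities are
\begin{align}
PxE\mid FQ&\ \longmapsto\ PEFxQ, &\ell(F)&=\ell(E)+1,\tag{R}\\
PE\mid FxQ&\ \longmapsto\ PxEFQ, &\ell(F)&=\ell(E)\ge1,\tag{L}
\end{align}
where $E$ and $F$ have only even parts.

In $\varphi(I)$, the cut between $E$ and $F$ is $b-x$ in case (R) and $b+x$ in case (L). This number is even, so all cuts of $\varphi(I)$ from the beginning of $E$ to the end of $F$ are even.
\begin{itemize}
\item In case (R), the first of these cuts is less than $b$, and the cut following the last is $b+|F|>b$. Thus $\varphi(I)$ avoids $b$, and $x$ ends at the smallest odd cut above $b$.
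\item In case (L), the last of these cuts is greater than $b$, and the cut preceding the first is $b-|E|<b$. Thus $\varphi(I)$ avoids $b$, and $x$ begins at the largest odd cut below $b$.
\end{itemize}
Once the case is known, $\varphi(I)$ therefore determines the moved part $x$, and hence the cut between $E$ and $F$. One of $E$ and $F$ lies between this cut and $x$, and the other is determined by its length. So $\varphi$ is injective in each case.

Suppose that one composition arises both as $PEFxQ$ from (R) and as $P'x'E'F'Q'$ from (L). The part $x'$ begins at an odd cut below $b$, while $x$ begins at an even cut and ends above $b$. Hence $x'$ lies strictly to the left of $x$. Let $H$ be the factor between them. Having no odd parts, $E'F'$ is a prefix of $H$ and $EF$ is a suffix of $H$. Thus
\[
2\ell(E')\le\ell(H)
\quad\text{and}\quad
2\ell(F)-1\le\ell(H),
\]
and so the integer $\ell(E')+\ell(F)$ is at most $\ell(H)$. Then $E'$ ends no later than $F$ begins. This means that $b+x'\le b-x$, which is absurd.
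\end{proof}

For example, when $b=5$ the map $\varphi$ is given by
\[
5\mid23\mapsto253,\qquad
23\mid23\mapsto2233,\qquad
32\mid23\mapsto3322.
\]

We now bound $X_G$ from below. Let
\[
\cB=\{K\in\cC_b\colon k_1\ge3\},\qquad
B=U(\cB),\qquad
\cD=\{I\in\cC_{a+b}\colon \text{$I$ avoids $a$, $b$ and $c$}\}.
\]

\begin{lemma}\label{lem:bound}
We have $X_G\ge U(\cD)-\frac14e_2U_{c-2}B^2$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of compositions in $\cC_a$ that avoid $b$ and $c$. Since $b$ and $c$ cannot both be cuts,
\[
\cC_a=\cC_b\cC_c\sqcup\cC_c\cC_b\sqcup\cR
\quad\text{and}\quad
\cC_{a+b}=\cC_b\cC_a\sqcup\cC_c\cC_{2b}\sqcup\cR\,\cC_b\sqcup\cD.
\]
By \eqref{eq:concat}, it follows that
\begin{align*}
T_a&=T_bU_c+T_cU_b+T(\cR),\\
W_{a+b}&=W_bU_a+(U_c+T_c)U_{2b}+W(\cR)U_b+W(\cD).
\end{align*}
Subtracting $W_aW_b=W_bU_a+W_bT_a$ from the second line, we obtain
\begin{equation}\label{eq:key}
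\begin{split}
W_{a+b}-W_aW_b
&=U_c\,(U_{2b}-W_bT_b)+T_c\,(U_{2b}-W_bU_b)\\
&\quad+\bigl(W(\cR)U_b-T(\cR)W_b\bigr)+W(\cD).
\end{split}
\end{equation}
The third summand is $e$-positive, since $W(\cR)U_b\ge2T(\cR)U_b\ge T(\cR)W_b$ by \eqref{eq:TU}. The fourth is at least $U(\cD)$.

For the first two, put $A=e_2U_{b-2}$, so that $U_b=A+B$. By \eqref{eq:2T} and Lemma~\ref{lem:odd},
\[
T_b\le A+\tfrac12B,\qquad
W_b\le 2A+\tfrac32B,\qquad
U_{2b}\ge(A+B)(2A+B).
\]
Therefore
\[
U_{2b}-W_bT_b\ge\tfrac14B(2A+B)
\quad\text{and}\quad
U_{2b}-W_bU_b\ge-\tfrac12B(A+B).
\]
Substituting these into \eqref{eq:key} and using Lemma~\ref{lem:e1}, we find
\[
X_G\ge\tfrac12AB\,(U_c-T_c)+\tfrac14B^2\,(U_c-2T_c)+U(\cD).
\]
Finally, $U_c-T_c\ge0$ by \eqref{eq:TU}, and $U_c-2T_c\ge-e_2U_{c-2}$ by \eqref{eq:2T}.
\end{proof}

The main theorem now follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=b+1$, so that $a=2b+1$ and $G=S(4m+2,\,2m,\,1)$. Consider a composition $JKL2$ with $J\in\cC_{b-1}$ and $K,L\in\cB$. Its cuts jump from $b-1$ to at least $b+2$, and from $2b-1$ to at least $2b+2$. So it belongs to $\cD$. By \eqref{eq:concat}, this shows that $U(\cD)\ge e_2U_{b-1}B^2$. Lemma~\ref{lem:bound} now gives
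\[
X_G\ge\tfrac34e_2U_{b-1}B^2\ge0.\qedhere
\]
\end{proof}

\section{Determining the \texorpdfstring{$e$}{e}-positivity of spiders \texorpdfstring{$S(4m,\,2m,\,1)$}{S(4m,2m,1)}}\label{sec:second}

We keep the notation of Section~\ref{sec:proof} and take $c=b-1$. Then $G=S(4m,\,2m,\,1)$, and $\cD$ consists of the compositions in $\cC_{3b-1}$ that avoid $b-1$, $b$ and $2b-1$.

\begin{theorem}\label{thm:second}
Let $m\ge1$. The spider $S(4m,\,2m,\,1)$ is $e$-positive if and only if $m\not\equiv1\pmod3$.
\end{theorem}

\begin{proof}
The condition says that $3\nmid b$. Suppose first that $b=3s$. As in \cite[Section~3]{WW23}, we exhibit a negative coefficient. The coefficient of $e_3^ke_2$ in $W_{3k+2}$ is $(3k+4)2^{k-1}$, and that of $e_3^s$ in $W_b$ is $3\cdot2^{s-1}$. By Lemmas~\ref{lem:path} and~\ref{lem:spider}, the coefficient of $e_3^{b-1}e_2$ in $X_G$ is
\[
(9s+1)2^{3s-2}-(6s+1)2^{2s-2}\cdot3\cdot2^{s-1}=-2^{3s-3}<0.
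\]

Now suppose that $3\nmid b$. By Lemma~\ref{lem:bound}, it suffices to prove that
\begin{equation}\label{eq:goal}
U(\cD)\ge\tfrac14e_2U_{b-3}B^2.
\end{equation}
For $K\in\cB$, let $r(K)$ be the number of consecutive parts $3$ at the beginning of $K$. Let $\mathbf M$ be the set of triples $(J,K,L)\in\cC_{b-3}\times\cB\times\cB$ with $r(K)\le r(L)$. By the symmetry between $K$ and $L$,
\[
\sum_{(J,K,L)\in\mathbf M}u_{JKL}\,e_{JKL}\ge\tfrac12U_{b-3}B^2.
\]
So \eqref{eq:goal} will follow from a map $\psi\colon\mathbf M\to\cD$ that is at most two-to-one and sends $(J,K,L)$ to a rearrangement of $JKL2$.

Let $(J,K,L)\in\mathbf M$ and $r=r(K)$. Since $3\nmid b$, the part $x=k_{r+1}\ne3$ exists. Delete it from $K$ to obtain $K^-$. Insert a part $2$ after the first $\max(r,1)$ parts of $L$ to obtain $L^+$. Those parts are all at least $3$, so the inserted part is the first $2$ in $L^+$. Define
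\[
\psi(J,K,L)=
\begin{cases}
JxK^-L^+,&\text{if $x\ge4$},\\
K^-L^+Jx,&\text{if $x=2$}.
\end{cases}
\]
In the first case, the cuts jump from $b-3$ to at least $b+1$, and from $2b-3$ to at least $2b$. In the second, they jump from $b-2$ to at least $b+1$, and $2b$ is a cut. Hence $\psi(J,K,L)\in\cD$.

The image has exactly one of the cuts $b-3$ and $b-2$, and this tells us the case. We can then read off $J$, $x$, $K^-$ and $L^+$ from their sizes and positions. The first $2$ in $L^+$ determines $L$ and $\max(r,1)$. This leaves at most two values for $r$, and each determines $K$. Thus $\psi$ is at most two-to-one.
\end{proof}

\end{document}
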